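\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prp}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{df}[lm]{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\po}[1]{\mathbf{#1}}
\newcommand{\so}[1]{\mathsf{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\csat}{\textup{\textsc{Csat}}}
\newcommand{\mcsat}{\textup{\textsc{MCsat}}}
\newcommand{\scsat}{\textup{\textsc{SCsat}}}
\newcommand{\csp}{\textup{\textsc{CSP}}}
\newcommand{\sat}{\textup{\textsc{Sat}}}
\newcommand{\ptime}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\tru}{\mathit{tt}}
\newcommand{\fal}{\mathit{ff}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Dichotomy and its failure for multi-valued circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

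\begin{abstract}
Idziak and Krzaczkowski asked which finite algebras admit polynomial time algorithms for the satisfiability of circuits. Their answers concern congruence modular varieties. We study the question with no assumption on the algebra.

For the simultaneous satisfiability of many circuits we give a complete classification. Over every finite algebra this problem is in $\ptime$ or $\np$-complete, and an explicit decidable condition tells which.

For a single equation no such classification exists, unless $\ptime=\np$. Assuming only $\ptime\neq\np$, we construct finite algebras whose circuit satisfiability problems form an infinite chain of intermediate complexities, and we show that tractability is undecidable. The algebras have a semilattice operation. The conclusions persist for terms in place of circuits, for equations with a constant side, for Cook reductions, and when all quotients are taken into account. This answers three of the problems of Idziak and Krzaczkowski in the negative.
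\end{abstract}

\maketitle

\section{Introduction}

If $\ptime\neq\np$ then, by Ladner's theorem \cite{ladner}, some problems in $\np$ are neither tractable nor $\np$-complete. Many natural families of satisfiability problems avoid this middle ground. The best known is the family of Constraint Satisfaction Problems over finite templates, for which the dichotomy conjectured by Feder and Vardi \cite{fv} was proved by Bulatov \cite{bulatov} and Zhuk \cite{zhuk}.

A CSP generalizes the satisfiability of formulas in conjunctive normal form. The corresponding generalization of Boolean circuits was introduced by Idziak and Krzaczkowski \cite{ik}. One fixes a finite algebra $\m A$ and uses its basic operations as gates. Every gate then computes a polynomial of $\m A$, and three satisfiability problems arise.

\begin{itemize}
\item[]$\csat(\m A)$\\
Can two given gates of a circuit over $\m A$ be made equal by a suitable choice of inputs?
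\item[]$\mcsat(\m A)$\\
Can all gates from a given list be made equal at once?
\item[]$\scsat(\m A)$\\
Can the two gates in each pair from a given list be made equal at once?
\end{itemize}

The last problem is a CSP in disguise \cite{lz}, so it obeys the dichotomy. The first two are different, because their instances cannot in general refer to the exact values of inner gates. Over the two-element lattice, for example, both are tractable while $\scsat$ is $\np$-complete.

The aim stated in \cite{ik} is to find all finite algebras for which these problems are tractable. In this paper we reach that aim for $\mcsat$. We also prove that for $\csat$ it cannot be reached by any effective criterion, unless $\ptime=\np$.

\section{The results}

We begin with what is known. Let $\m A$ lie in a congruence modular variety. It is shown in \cite{ik} that either some quotient of $\m A$ has $\np$-complete $\csat$, or $\m A$ is a product of a nilpotent algebra and a lattice-like one. The same holds for $\mcsat$ with `affine' in place of `nilpotent', and in that case the product is tractable. For arbitrary algebras \cite{ik} poses three problems, which we number as in its first arXiv version.

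\begin{itemize}
\item Problem 1 asks whether every $\csat(\m A)$ is polynomially equivalent to a finite template CSP.
\item Problem 5 asks for a description of the algebras over which equations $\po t(\bar x)=a$, with $a$ a constant, can be decided in polynomial time.
\item Problem 6 asks for a dichotomy for such equations under Cook reductions.
\end{itemize}

The closest earlier work is by Idziak, Kawa\l{}ek and Krzaczkowski \cite{ikk20}. They found nilpotent algebras whose $\csat$ has intermediate complexity under two hypotheses. The Exponential Time Hypothesis gives the lower bound, and a conjectured lower bound for modular counting circuits gives the upper one. See also \cite{kompatscher,ikk25}. The second hypothesis is unproved, and recent preprints claim to refute the first (see the account in \cite{aftereth}). Nothing below depends on either of them.

\medskip

Our first result is a dichotomy. An operation $w:A^p\to A$ is \emph{cyclic} if $w(x_1,\dots,x_p)=w(x_2,\dots,x_p,x_1)$. By $R_w$ we denote the subuniverse of $\m A^{p+1}$ generated by all tuples $(a_1,\dots,a_p,w(a_1,\dots,a_p))$ and all constant tuples.

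\begin{thm}\label{thm-mcsat}
Let $\m A$ be any finite algebra and let $p>|A|$ be a prime. Suppose that for each $a\in A$ there is a cyclic operation $w:A^p\to A$ such that
\[
(a,\dots,a,b)\in R_w \quad\text{implies}\quad b=a .
\]
Then $\mcsat(\m A)$ is in $\ptime$. Otherwise it is $\np$-complete.
\end{thm}

The condition is decidable and does not mention quotients. For the two-element lattice one takes $w=\max$ when $a=1$ and $w=\min$ when $a=0$. Theorem \ref{thm-mcsat} is a case of Theorem \ref{thm-general}, which allows any fixed set of conditions on the outputs. Among other things, that theorem covers systems of equations with constant right-hand sides, classified for monoids in \cite{ktt}. It also gives a dichotomy for a single circuit whenever a conjunction is available, as in most finitely-valued logics.

\begin{cor}\label{cor-conj}
Let $\m A$ be a finite algebra and $D\subseteq A$. Suppose that $\m A$ has a binary polynomial $\wedge$ such that $x\wedge y\in D$ iff $x,y\in D$. Then deciding whether a circuit over $\m A$ takes a value in $D$ is in $\ptime$ or $\np$-complete.
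\end{cor}

Without a conjunction the picture is entirely different. To describe it we need a family of padded satisfiability problems. For $m\geq2$ put
\[
\sigma(m)=\min\Big\{s:\binom{s}{\lfloor s/2\rfloor}\geq m\Big\},
\qquad \ell(m)=\sigma(\sigma(m)).
\]
The function $\ell$ is nondecreasing and unbounded, $\ell(m)\leq m$, and $\ell(m)=O(\log\log m)$.

Let $M$ be a counter machine started with empty counters, some of whose states are declared to be \emph{ticking}. Put $h_M(m)=\infty$ if $M$ has halted by time $\ell(m)$. Otherwise let $h_M(m)$ be the number of times $t\leq\ell(m)$ at which $M$ is in a ticking state.

\begin{itemize}
\item[]$\sat_M$\\
Given a 3-CNF formula $\varphi$ over a list of $m\geq2$ variables and a number $n$ in unary, is it true that $n\geq m^{h_M(m)}$ and $\varphi$ is satisfiable?
\end{itemize}

Our main theorem says that every one of these problems is the satisfiability problem of a finite algebra.

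\begin{thm}\label{thm-main}
From a counter machine $M$ one can compute a finite algebra $\m A_M$, with a semilattice operation among its basic operations, such that:
\begin{enumerate}
\item $\sat_M$ has a polynomial time many-one reduction to $\csat(\m A_M)$. The reduction produces only equations $\po t(\bar x)=a$ in which $\po t$ is written as a term with constants.
\item For every congruence $\theta$ of $\m A_M$, the problem $\csat(\m A_M/\theta)$ is Cook reducible to $\sat_M$.
\end{enumerate}
\end{thm}

This theorem is unconditional. It has the following two consequences.

\begin{thm}\label{thm-ladner}
Suppose that $\ptime\neq\np$. There are finite algebras $\m A_1,\m A_2,\dots$, each with a semilattice operation, such that:
\begin{enumerate}
\item no $\csat(\m A_i)$ is in $\ptime$;
\item no quotient of any $\m A_i$ has $\np$-hard $\csat$, even under Cook reductions;
\item $\csat(\m A_i)$ is Cook reducible to $\csat(\m A_{i+1})$, but not conversely.
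\end{enumerate}
\end{thm}

\begin{thm}\label{thm-undec}
Suppose that $\ptime\neq\np$. No algorithm can tell the finite algebras with $\csat(\m A)\in\ptime$ from those with $\np$-complete $\csat(\m A)$, even under the promise that one of the two cases holds. Moreover, the set of finite algebras with $\np$-complete $\csat$ is $\Sigma^0_2$-complete.
\end{thm}

By Theorem \ref{thm-main}(1), both theorems remain true if we admit only equations $\po t(\bar x)=a$, or only terms, or both. So if $\ptime\neq\np$, the dichotomy of Problem 6 is false and Problem 5 has no decidable solution. In view of the CSP dichotomy, the answer to Problem 1 is then negative too. The assumption $\ptime\neq\np$ is clearly necessary for Theorems \ref{thm-ladner} and \ref{thm-undec}.

The table summarizes the situation for arbitrary finite algebras when $\ptime\neq\np$.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|l|}
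\hline
 & dichotomy & tractability & \\ \hline\hline
$\scsat$ & yes & decidable & \cite{lz,bulatov,zhuk}\\ \hline
$\mcsat$ & yes & decidable & Theorem \ref{thm-mcsat}\\ \hline
$\csat$ & no & undecidable & Theorems \ref{thm-ladner}, \ref{thm-undec}\\ \hline
$\po t(\bar x)=a$ & no & undecidable & Theorems \ref{thm-ladner}, \ref{thm-undec}\\ \hline
\end{tabular}
\end{center}
\medskip

The main difficulty in Theorem \ref{thm-main} is that the instances of $\csat$ are closed under identifying variables and substituting constants. A circuit therefore cannot check that it contains a faithful copy of a computation, since any part of the copy may have been replaced by constants. Also, every inner gate can be used as an output, so no inner gate may compute anything hard.

We overcome the first obstacle with \emph{clocks}. These are transition systems whose rules survive the deletion of elements, but whose running time is still controlled by $M$. We overcome the second by making all inner gates monotone. The resulting circuit accepts if a formula is satisfied, or if the input points at a mistake in a run of the clock. A short circuit with many variables must contain a mistake, and is therefore an easy instance.

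Several ingredients have earlier sources. Padding by a slowly growing exponent is Impagliazzo's proof of Ladner's theorem (see \cite{df}). Machines were encoded in finite algebras, for other purposes, by McKenzie \cite{mckenzie}. Structures on subsets were used for CSP in \cite{fv}. Lemma \ref{lm-colour} is a known fact on arc colourings \cite{pr}. Algebras in which few compositions are meaningful, and the use of monotonicity to solve equations, both appear in \cite{ik}.

\medskip

Our results also limit the hypotheses under which a structure theory for $\csat$ is possible. The algebras $\m A_M$ satisfy every idempotent Malcev condition that holds in semilattices. In particular their varieties omit types $\mathbf 1$ and $\mathbf 2$. A locally finite variety satisfies an idempotent Malcev condition failing in semilattices iff it omits types $\mathbf 1$ and $\mathbf 5$ \cite{hm}. This leaves the following question.

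\begin{prob}
Does the decomposition theorem of \cite{ik} have an analogue in varieties omitting types $\mathbf 1$ and $\mathbf 5$?
\end{prob}

We do not settle the nilpotent case left open in \cite{ik}. It is tied to lower bounds for modular circuits, such as the Constant Degree Hypothesis, which remains open \cite{ikk25,tomar}.

\section{Background material}

All algebras are finite and have finitely many basic operations. A \emph{circuit} over $\m A$ is a directed acyclic graph. Its \emph{leaves} are labelled by distinct variables or by elements of $A$, and its other gates by basic operations. Its size is the number of gates. A gate is \emph{below} $g$ if it can be reached from $g$ by repeatedly passing to arguments. Terms are read as circuits in the obvious way.

We use the CSP dichotomy in the following form. Part (1) combines \cite{bjk} with the cyclic term theorem of \cite{bk}. Part (2) is the theorem of \cite{bulatov,zhuk}.

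\begin{thm}\label{thm-csp}
Let $\mathbb B$ be a finite structure with finitely many relations.
\begin{enumerate}
\item If $p>|B|$ is a prime and $\mathbb B$ has no cyclic polymorphism of arity $p$, then $\csp(\mathbb B)$ is $\np$-complete.
\item If $\mathbb B$ has a cyclic polymorphism of some arity $p\geq2$, then $\csp(\mathbb B)\in\ptime$.
\end{enumerate}
\end{thm}

These statements are often given for cores with all constants. The form above is equivalent, since $\mathbb B$ has a $p$-ary cyclic polymorphism iff its core has an idempotent one.

A \emph{counter machine} has finitely many counters and states, including an initial state $q_0$ and a halting state. Each non-halting state $q$ carries one instruction of one of two forms:
\begin{itemize}
\item increase counter $i$ and go to $q'$;
\item if counter $i$ is zero go to $q'$, otherwise decrease it and go to $q''$.
\end{itemize}
Such machines can simulate any algorithm, and their halting problem is undecidable \cite{minsky}.

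A first-order sentence is \emph{universal} if it has the form $\forall\bar x\,\psi$ with $\psi$ quantifier-free. Equality is allowed. Up to equivalence, universal sentences are closed under finite conjunctions and disjunctions. A universal sentence with at most $k$ variables holds in a relational structure with at least $k$ elements iff it holds in all its $k$-element substructures.

\section{Many circuits at once}

Let $\Delta$ be a finite set of relations on $A$. An instance of $\csat(\m A,\Delta)$ is a circuit together with a list of conditions $(g_1,\dots,g_r)\in\rho$, where the $g_i$ are gates and $\rho\in\Delta$. The question is whether some input satisfies all the conditions.

Say that $w:A^p\to A$ \emph{respects} an $r$-ary relation $\rho$ if the following holds. Whenever $\bar a^1,\dots,\bar a^p\in\rho$ and $(a^1_i,\dots,a^p_i,b_i)\in R_w$ for $i=1,\dots,r$, we have $\bar b\in\rho$.

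\begin{thm}\label{thm-general}
Let $p>|A|$ be a prime. If some cyclic operation $w:A^p\to A$ respects all relations in $\Delta$, then $\csat(\m A,\Delta)\in\ptime$. Otherwise this problem is $\np$-complete.
\end{thm}

\begin{proof}
Suppose first that there is no such operation. For each cyclic $w:A^p\to A$ pick $\rho\in\Delta$ and tuples $\bar a^1,\dots,\bar a^p,\bar b$ showing that $w$ does not respect $\rho$. By the definition of $R_w$, for each $i$ there are a polynomial $\po t_i$ and tuples $\bar u_i^1,\dots,\bar u_i^p$ with
\[
\po t_i(\bar u_i^j)=a_i^j \quad (j=1,\dots,p),\qquad
\po t_i\big(w(\bar u_i^1,\dots,\bar u_i^p)\big)=b_i .
\]
Here $w$ is applied coordinatewise. Hence $w$ does not preserve the relation
\[
\rho_w=\set{(\bar x_1,\dots,\bar x_r):(\po t_1(\bar x_1),\dots,\po t_r(\bar x_r))\in\rho}.
\]
The finitely many relations $\rho_w$ form a structure on $A$ with no $p$-ary cyclic polymorphism. Its CSP is $\np$-complete by Theorem \ref{thm-csp}(1). It reduces to $\csat(\m A,\Delta)$, because each constraint can be replaced by a circuit of bounded size with one condition.

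Now suppose that a cyclic $w$ respects all of $\Delta$. Let $\mathbb B$ be the structure whose elements are the nonempty subsets of $A$ and whose relations are
\[
\begin{array}{ll}
a\in Y & \text{for each } a\in A,\\
\po f(Y_1,\dots,Y_r)\subseteq Y_0 & \text{for each basic operation } \po f,\\
Y_1\times\dots\times Y_r\subseteq\rho & \text{for each } \rho\in\Delta .
\end{array}
\]
Given an instance of $\csat(\m A,\Delta)$, introduce a variable $Y_g$ for each gate $g$. Write the corresponding constraint for each constant leaf, each operation gate and each condition. A satisfying input yields a solution consisting of singletons. Conversely, given a solution, assign to each variable $x$ any element of $Y_x$. By induction the value of every gate $g$ lies in $Y_g$, so all conditions hold. Thus our problem reduces to $\csp(\mathbb B)$.

Put
\[
W(Y^1,\dots,Y^p)=\set{b:(a^1,\dots,a^p,b)\in R_w\text{ for some }a^1\in Y^1,\dots,a^p\in Y^p}.
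\]
This set is nonempty, as $R_w$ contains the graph of $w$. The generating set of $R_w$ is invariant under cyclic shifts of the first $p$ coordinates. Hence so is $R_w$, and $W$ is cyclic.

The operation $W$ preserves the relations of the first kind because $R_w$ contains the constant tuples. It preserves those of the third kind because $w$ respects $\Delta$. For the second kind, let $\po f(Y^j_1,\dots,Y^j_r)\subseteq Y^j_0$ for all $j$, and let $b_i\in W(Y^1_i,\dots,Y^p_i)$ be witnessed by $a_i^j\in Y_i^j$. Since $R_w$ is a subuniverse,
\[
\big(\po f(\bar a^1),\dots,\po f(\bar a^p),\po f(\bar b)\big)\in R_w ,
\]
so $\po f(\bar b)\in W(Y^1_0,\dots,Y^p_0)$. Theorem \ref{thm-csp}(2) now gives $\csp(\mathbb B)\in\ptime$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mcsat}]
The condition imposed on $a$ says that $w$ respects the unary relation $\set a$. If it holds for all $a$, we solve $\mcsat(\m A)$ by trying each common value $a$ and using Theorem \ref{thm-general}. If it fails for $a$, then $\csat(\m A,\set{\set a})$ is $\np$-complete. This problem reduces to $\mcsat(\m A)$ by adding the constant $a$ to the list of outputs.
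\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
The polynomial $\wedge$ merges any list of conditions $g_i\in D$ into one, at linear cost. So the problem is equivalent to $\csat(\m A,\set D)$.
\end{proof}

\section{Clocks}\label{sect-clocks}

\begin{df}
A \emph{clock} consists of a finite relational signature $\tau$, containing a unary symbol $\mathrm{Stop}$, and a universal sentence $\Theta$ over two disjoint copies of $\tau$. A \emph{run of length $N$} on a finite set $V$ is a sequence $S_0,\dots,S_N$ of $\tau$-structures on $V$ such that:
\begin{itemize}
\item all relations of $S_0$ are empty;
\item each pair $(S_{t-1},S_t)$ satisfies $\Theta$;
\item $\mathrm{Stop}$ holds everywhere in $S_N$.
\end{itemize}
\end{df}

The restriction of a run to a subset of $V$ is again a run. For this reason a clock has no direct way to speak about the successor of an element. Nevertheless the following holds.

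\begin{prp}\label{prp-clock}
From a counter machine $M$ one can compute a clock with the following properties, for every set $V$ of size $m\geq2$ and for $h=h_M(m)$.
\begin{enumerate}
\item Every run on $V$ has length at least $m^h$. In particular there is no run if $h=\infty$.
\item If $h<\infty$, a run on $V$ can be constructed in time polynomial in $m^{h+1}$.
\end{enumerate}
\end{prp}

The clock will first extract from $V$ a set $K$ of about $\log\log m$ tokens. It will then be forced to try all candidates for the successor function on $K$, which is cheap because $K$ is so small. One of the candidates is correct, and along it $M$ is simulated faithfully. We prepare these two steps in two lemmas.

A colouring $\kappa$ of the ordered pairs of distinct elements of a set $W$ is \emph{separating} if $\kappa(x,y)\neq\kappa(y,z)$ whenever $x\neq y$ and $y\neq z$.

\begin{lm}\label{lm-colour}
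For $|W|\geq2$, the least number of colours in a separating colouring is $\sigma(|W|)$. An optimal colouring can be found in polynomial time.
\end{lm}

\begin{proof}
Given $\kappa$, put $O_x=\set{\kappa(x,y):y\neq x}$. For $x\neq y$ we have $\kappa(x,y)\in O_x\setminus O_y$. So the sets $O_x$ are pairwise incomparable, and Sperner's theorem gives the lower bound. Conversely, take distinct subsets $O_x$ of size $\lfloor s/2\rfloor$ in a set of size $s=\sigma(|W|)$, and choose $\kappa(x,y)\in O_x\setminus O_y$.
\end{proof}

Let $D$ and $U\neq\emptyset$ be finite linearly ordered sets. A \emph{numeral over $(D,U)$} is a relation $X\subseteq D\times U$ in which each set $X_d=\set{u:(d,u)\in X}$ is an initial segment of $U$. We read it as a number in base $|U|+1$ with digits $|X_d|$, where larger $d$ are more significant. The numeral is \emph{full} if $X=D\times U$. A passage from $X$ to $X'$ is \emph{slow} if
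\begin{itemize}
\item $X'\setminus X$ has at most one element, and
\item if $(d,u)\in X'\setminus X$, then $X_{d'}=U$ and $X'_{d'}=\emptyset$ for all $d'<d$.
\end{itemize}
Being a numeral, being empty, being full and being slow are all universal conditions.

\begin{lm}\label{lm-numeral}
The passage from a numeral to the next one is slow. Every sequence of slow passages from the empty numeral to the full one visits all $(|U|+1)^{|D|}$ numerals.
\end{lm}

\begin{proof}
The first claim is clear. For the second it suffices to show that a slow passage increases the value by at most one. If $X'\subseteq X$, the value does not grow. Otherwise one digit grows by one, the less significant digits drop from their maximum to zero, and the more significant digits do not grow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp-clock}]
A \emph{frame} on $V$ consists of three things:
\begin{itemize}
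\item a linear order on $V$;
\item a total preorder on the pairs of distinct elements of $V$, whose set of classes $K_1$ forms a separating colouring;
\item a total preorder on the pairs of distinct elements of $K_1$, whose set of classes $K$ forms a separating colouring.
\end{itemize}
By Lemma \ref{lm-colour}, every frame has $|K|\geq\ell(m)$, and some frame has $|K|=\ell(m)$. The set $K$ is linearly ordered. Let $K^+$ be $K$ with a new least element $0$.

Elements of $K_1$ are named by pairs from $V$, and elements of $K$ by quadruples. Being a name, naming the same element, and the order are all expressed by quantifier-free formulas. A relation on $K$ is coded by the corresponding relation on names, and its independence of the choice of names is a universal condition. Relations involving $K^+$ or $K\times\set{0,1}$ split into finitely many relations on $K$. A truth value is coded by a unary relation that is empty or full. Thus the frame axioms, and all universal statements about $V$, $K^+$ and $K\times\set{0,1}$, become universal sentences about $V$. We use this coding from now on without comment.

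A \emph{working structure} consists of a frame and the following data.

(a) A numeral $X$ over $(K^+,K\times\set{0,1})$, where the second set is ordered lexicographically. We use the abbreviation
\[
E(x,y)\quad\text{for}\quad x<y,\ \ (y,0)\in X_x,\ \ (y,1)\notin X_x .
\]

(b) Unary relations $I,P$ on $K^+$ and, for each state $q$ of $M$, a relation $Q_q(t,\bar a)$ on $K^+$ with one entry $a_i$ for each counter. They must satisfy
\[
I(0),\qquad I(x)\wedge E(x,y)\to I(y),\qquad Q_{q_0}(0,\dots,0).
\]
If the instruction of $q$ increases counter $i$, we require
\[
Q_q(t,\bar a)\wedge E(t,t')\wedge E(a_i,b)\to Q_{q'}(t',\bar a[i:=b]).
\]
If it tests counter $i$, we require
\begin{align*}
Q_q(t,\bar a)\wedge E(t,t')\wedge a_i=0&\to Q_{q'}(t',\bar a),\\
Q_q(t,\bar a)\wedge E(t,t')\wedge I(b)\wedge E(b,a_i)&\to Q_{q''}(t',\bar a[i:=b]).
\end{align*}
Finally, $Q_q(t,\bar a)\to P(t)$ for ticking $q$, and $Q_q$ is empty for the halting state $q$.

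(c) A numeral $Y$ over $(P,V)$.

\smallskip
For any $X$, the relation $E$ is a partial function with $x<y$ whenever $E(x,y)$. It therefore determines a maximal path $0=p_0<p_1<\dots<p_e$ with $e\leq|K|$. Ignoring the requirement on the halting state, consider the least relations satisfying (b). A counter never exceeds the current time, so induction on $t$ shows that they are as follows. The set $I$ is the path. The relations $Q_q$ record the configurations of $M$ at times $t=0,\dots,e$, with each number $j$ written as $p_j$. The set $P$ consists of those $p_t$ for which $M$ ticks at time $t$. Note also that for some numeral $X^*$ the relation $E$ is the successor function of $K^+$, and then $e=|K|$.

Using one more unary symbol, we distinguish three mutually exclusive kinds of structures: initial ones (all relations empty), working ones (the new symbol holds everywhere and $\mathrm{Stop}$ nowhere), and stopped ones ($\mathrm{Stop}$ holds everywhere). The sentence $\Theta$ is the disjunction of four kinds of steps.
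\begin{itemize}
\item \emph{Start:} from the initial structure to a working one with $X$ and $Y$ empty.
\item \emph{Inner step:} between working structures that differ only in $Y$, which changes slowly.
\item \emph{Outer step:} between working structures with the same frame, where $X$ changes slowly, the old $Y$ is full and the new $Y$ is empty.
\item \emph{Finish:} from a working structure with $X$ and $Y$ full to a stopped one.
\end{itemize}
Each of them is a universal condition.

To prove (1), take a run. Its frame is constant, and $X$ moves slowly from empty to full. By Lemma \ref{lm-numeral} it takes the value $X^*$. Cut the sequence of working structures at the outer steps, and consider a block in which $X=X^*$. Here $e=|K|\geq\ell(m)$, and the relations in (b) contain the least ones. Hence $M$ has not halted by time $\ell(m)$, and $|P|\geq h$. Within the block $P$ is constant, and $Y$ moves slowly from empty to full. So the block has at least $(m+1)^h$ members.

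To prove (2), take a frame with $|K|=\ell$, where $\ell=\ell(m)$. Go through all numerals $X$ in increasing order. For each of them use the least relations in (b), and go through all numerals $Y$. Since $e\leq\ell$, the halting state does not occur and $|P|\leq h$. The run has at most $(2\ell+1)^{\ell+1}(m+1)^h$ working structures. As $\ell=O(\log\log m)$, this number is $O(m^{2h+1})$. Each structure can be computed in time polynomial in $m$.
\end{proof}

\section{Building the algebra}\label{sect-algebra}

Fix the clock $(\tau,\Theta)$ of Proposition \ref{prp-clock}. Choose $k\geq2$ that bounds both the arities in $\tau$ and the number of variables in $\Theta$. Put $[k]=\set{1,\dots,k}$, and let $\Gamma$ be the set of all subsets of $\tau$.

A \emph{table} on $V$ is a function $\lambda:V^k\to\Gamma$. It describes the structure in which an $r$-ary symbol $R$ holds at $(v_1,\dots,v_r)$ iff $R\in\lambda(v_1,\dots,v_r,v_r,\dots,v_r)$. Every structure is described by some table. The \emph{empty table} is the constant function with value $\emptyset$.

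For a $k$-tuple $\bar v$ of distinct elements of $V$, define a table on $[k]$ by
\[
\lambda[\bar v](\pi)=\lambda(v_{\pi_1},\dots,v_{\pi_k}),\qquad \pi\in[k]^k .
\]
It describes the substructure induced on $\bar v$. Call a pair of tables on $[k]$ \emph{bad} if it violates $\Theta$. Call a table on $[k]$ \emph{unfinished} if $\mathrm{Stop}$ fails somewhere in it. Since $\Theta$ is universal, we have:

\begin{lm}\label{lm-local}
Let $|V|\geq k$, and let $\lambda_0,\dots,\lambda_N$ be tables on $V$ with $\lambda_0$ empty. They describe a run iff, for every $k$-tuple $\bar v$ of distinct elements, no pair $(\lambda_{t-1}[\bar v],\lambda_t[\bar v])$ is bad and $\lambda_N[\bar v]$ is not unfinished. \qed
\end{lm}

The universe of $\m A_M$ is the disjoint union of one element $\infty$ and the \emph{sorts} listed below. Each sort consists of all $0/1$ vectors with the named bits. The indices range over $i,j\in[k]$, $\pi\in[k]^k$ and $\gamma\in\Gamma$.

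\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
sort & role & bits\\ \hline\hline
$\so L$ & letters & $s_i,\ \bar s_i,\ \tru,\ \fal,\ z$\\
$\so G$ & guards & $s_i,\ z$\\
$\so T_j$ & lists nested to depth $j$ & $c,\ u_i,\ b_{\pi,\gamma}$\\
$\so C$ & runs of the clock & $c,\ e,\ b_{\pi,\gamma}$\\
$\so F$ & formulas & one bit\\
$\so O$ & outputs & one bit\\ \hline
\end{tabular}
\end{center}
\medskip

The bits $s_i$ and $\bar s_i$ are independent. Informally they say that a letter does, or does not, carry the mark $i$. Likewise $\tru$ and $\fal$ say that it is true, or false. A list looks for its first marked letter. Its bit $u_i$ says that mark $i$ has not been seen, and $b_{\pi,\gamma}$ says that the table entry selected by the marks $\pi$ is $\gamma$. The bit $c$ reports a clean input without marks, $e$ reports a mistake in the run, and $z$ reports an illegal letter.

We use some derived bits, in which $[\dots]$ denotes a truth value:
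\[
\begin{array}{lll}
y\in\so T_j: & \hat c(y)=c(y)\wedge\bigwedge_i u_i(y), &
\hat b_{\pi,\gamma}(y)=b_{\pi,\gamma}(y)\vee\big(u_{\pi_j}(y)\wedge[\gamma=\emptyset]\big),\\[3pt]
y\in\so C: & &
\hat b_{\pi,\gamma}(y)=b_{\pi,\gamma}(y)\vee\big(c(y)\wedge[\gamma=\emptyset]\big).
\end{array}
\]
It is convenient to put $\so T_0=\Gamma$, with $\hat c(\delta)=1$ and $\hat b_{\pi,\gamma}(\delta)=[\gamma=\delta]$. This is not a sort: an argument from $\so T_0$ is a parameter of the operation. An element $y$ of $\so T_k$ or $\so C$ \emph{shows} a table $\alpha$ on $[k]$ if $\hat b_{\pi,\alpha(\pi)}(y)=1$ for all $\pi$.

We now list the operations. Each of them returns $\infty$ unless its arguments have the stated sorts. In particular $\infty$ is absorbing.

\begin{itemize}
\item The \emph{join} $x\sqcup y$ takes two arguments of the same sort. On $\so L$ it equals $x$ if $x=y$, and $\infty$ otherwise. On the other sorts it acts bitwise. The bits $c$, the bits $u_i$ and the bit of $\so F$ are combined by $\wedge$, and all remaining bits by $\vee$. This is a semilattice operation on the whole universe.

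\item $\mathrm{guard}(x)\in\so G$, for $x\in\so L$. It copies the bits $s_i$, and its bit $z$ is the value at $x$ of
\[
z\vee(\tru\wedge\fal)\vee\bigvee_i(s_i\wedge\bar s_i)\vee\bigvee_{i\neq j}(s_i\wedge s_j).
\]
The letter $x$ is \emph{legal} if this value is $0$.

\item $\mathrm{app}_j(y,x,y')\in\so T_j$, for $y\in\so T_j$, $x\in\so L$ and $y'\in\so T_{j-1}$. Its bits are
\begin{gather*}
c=c(y)\wedge\hat c(y'),\qquad u_i=u_i(y)\wedge\bar s_i(x),\\
b_{\pi,\gamma}=b_{\pi,\gamma}(y)\vee\big(u_{\pi_j}(y)\wedge s_{\pi_j}(x)\wedge\hat b_{\pi,\gamma}(y')\big).
\end{gather*}

\item $\mathrm{step}(y,y')\in\so C$, for $y\in\so C$ and $y'\in\so T_k$. Its bits are
\begin{gather*}
c=c(y)\wedge\hat c(y'),\qquad b_{\pi,\gamma}=\hat b_{\pi,\gamma}(y'),\\
e=e(y)\vee[\,y\text{ shows }\alpha\text{ and }y'\text{ shows }\beta\text{ for some bad pair }(\alpha,\beta)\,].
\end{gather*}

\item Eight \emph{clause} operations $\so L^3\to\so F$, given by $\epsilon_1(x_1)\vee\epsilon_2(x_2)\vee\epsilon_3(x_3)$ with $\epsilon_i\in\set{\tru,\fal}$.

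\item $\mathrm{out}(g,y,f)\in\so O$, for $g\in\so G$, $y\in\so C$ and $f\in\so F$. Its bit is
\[
\neg z(g)\wedge\big(\mathrm{alarm}(g,y)\vee(c(y)\wedge f)\big),
\]
where
\[
\mathrm{alarm}(g,y)=\bigwedge_i s_i(g)\wedge\big(e(y)\vee[\,y\text{ shows an unfinished table}\,]\big).
\]
\end{itemize}

Apart from the join on $\so L$ and the factor $\neg z(g)$, all these formulas are monotone in the bits of the arguments.

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Take an instance $(\varphi,n)$ with variables $V=\set{x_1,\dots,x_m}$. If $n<m^{h_M(m)}$ or $m<k$, decide it directly and output a trivial equation. Otherwise Proposition \ref{prp-clock}(2) provides, in polynomial time, tables $\lambda_0,\dots,\lambda_N$ describing a run on $V$, with $\lambda_0$ empty.

For a function $\lambda:V^j\to\Gamma$ we define a term $L_\lambda$ of sort $\so T_j$ by recursion on $j$. For $j=0$ it is the parameter $\lambda\in\Gamma$. For $j>0$ start from the constant whose bits $c,u_i$ are $1$ and whose other bits are $0$. Then apply $y\mapsto\mathrm{app}_j(y,x_r,L_{\lambda(\cdot,x_r)})$ for $r=1,\dots,m$ in turn. The term $L_\lambda$ has size $O(m^j)$.

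Let $y_0\in\so C$ be the constant with $c=1$ and all other bits $0$, and put $y_t=\mathrm{step}(y_{t-1},L_{\lambda_t})$. Let $g$ be the join of all $\mathrm{guard}(x_r)$. Let $f$ be the join of the constant $1\in\so F$ and the clause terms corresponding to $\varphi$. We claim that
\begin{equation}\label{eq-main}
\mathrm{out}(g,y_N,f)=1
\end{equation}
has a solution iff $\varphi$ is satisfiable.

If $\varphi$ is satisfiable, give each variable the letter with all $s_i=0$, all $\bar s_i=1$, $z=0$, and exactly one of $\tru,\fal$ equal to $1$, according to a satisfying assignment. Then $z(g)=0$ and $c(y_N)=f=1$.

Conversely, in a solution of \eqref{eq-main} all variables are legal letters. If $f=1$, then the bits $\tru$ satisfy $\varphi$, since no variable has $\tru=\fal=1$. So it suffices to exclude $\mathrm{alarm}(g,y_N)=1$.

Suppose that the alarm is on. By monotonicity we may raise bits so that $\bar s_i=\neg s_i$ in every variable. Each mark $i$ is carried by some variable, and we let $v_i$ be the first one. The $v_i$ are distinct, because a legal letter carries at most one mark. For $j>0$ all bits $u_i(L_\lambda)$ are $0$, and induction on $j$ gives
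\[
\hat b_{\pi,\gamma}(L_\lambda)=1\quad\text{iff}\quad\gamma=\lambda(v_{\pi_1},\dots,v_{\pi_j}).
\]
Also $c(y_t)=0$ for $t>0$. Thus the only table shown by $y_t$, or by $L_{\lambda_t}$, is $\lambda_t[\bar v]$. By Lemma \ref{lm-local} the alarm is off, a contradiction.
\end{proof}

\section{Solving arbitrary equations}\label{sect-solve}

In this section we prove Theorem \ref{thm-main}(2). The circuits are now arbitrary, so they may share gates and contain any constants.

Consider an equation over $\m A_M/\theta$, and lift its constants to $\m A_M$. If both sides contain variables, it is solved by giving every variable the value $\infty$. Otherwise one side can be evaluated, and the equation is a disjunction of boundedly many equations $\po t(\bar x)=a$ over $\m A_M$. It is enough to solve these. The case $a=\infty$ is again trivial, so let $a\neq\infty$. We delete all gates other than $\po t$ and those below it.

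In a solution no gate has the value $\infty$. Hence the sort of $a$ determines, from the top down, the sort of every gate. If these demands conflict with each other, with a constant, or with the output sort of an operation, there is no solution.

A gate of sort $\so L$ is a leaf or a join, and such a join forces its two arguments to be equal. We remove these joins by identifying variables or replacing them by constants, and we reject if two different constants get identified. This settles the case $a\in\so L$.

In the remaining cases we obtain an equivalent \emph{sorted} circuit, with $n$ gates say. Each of its gates has a sort, all gates of sort $\so L$ are leaves, and every assignment respecting the sorts avoids $\infty$. From now on we consider only such assignments. The bits of the variables, called \emph{input bits}, can be chosen independently.

The \emph{spine} of a gate $y$ consists of $y$ and the gates reached from it by repeatedly passing to arguments of the same sort.

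\begin{lm}\label{lm-dnf}
In a sorted circuit, every bit of a gate of sort $\so G$, $\so T_j$ or $\so C$ can be written in polynomial time as a monotone disjunctive normal form in the input bits. The same holds for every alarm.
\end{lm}

\begin{proof}
Each bit $c$ or $u_i$ is a conjunction of bits of leaves. Every other bit of a gate is a disjunction of at most $n$ contributions, coming from gates of its spine. A contribution is either a bit of a leaf or a fixed monotone function of boundedly many bits. These bits are as follows.
\begin{itemize}
\item For the sort $\so G$, they are bits of letters.
\item For a bit $b_{\pi,\gamma}$ in $\so T_j$, they are bits of letters, bits $u_i$ and, if $j>1$, bits $b_{\pi,\gamma}$ in $\so T_{j-1}$.
\item For a bit $b_{\pi,\gamma}$ in $\so C$, they are bits in $\so T_k$.
\item For the bit $e$, they are bits in $\so T_k$ and bits $c$, $b_{\pi,\gamma}$ in $\so C$.
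\end{itemize}
So the recursion has at most $k+2$ levels. Each level raises the number of monomials to a fixed power and multiplies it by $O(n)$. Finally, an alarm is a fixed monotone function of such bits.
\end{proof}

The next lemma is the converse of the construction in Section \ref{sect-algebra}. It shows that a circuit whose alarm cannot be raised must be long.

\begin{lm}\label{lm-extract}
Let $\mathrm{out}(g,y,f)$ be a gate of a sorted circuit with $n$ gates. Let $V$ be the set of variables of sort $\so L$ below $g$, and suppose that $m=|V|\geq k$. Assume that
\begin{enumerate}
\item $c(y)=1$ for some assignment;
\item $z(g)=0$ for some assignment;
\item no assignment gives both $z(g)=0$ and $\mathrm{alarm}(g,y)=1$.
\end{enumerate}
Then $n\geq m^{h_M(m)}$.
\end{lm}

\begin{proof}
The bit $c(y)$ is the conjunction of all bits $c$, $u_i$ and $\bar s_i$ of all leaves at or below $y$. So by (1), all these bits are $1$ in the constants at or below $y$.

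For a $k$-tuple $\bar v$ of distinct elements of $V$ define an assignment $\xi_{\bar v}$ as follows. In a variable $x$ of sort $\so L$ put $s_i=[x=v_i]$, $\bar s_i=[x\neq v_i]$ and $\tru=\fal=z=0$. In the variables of other sorts, put the bits $c$ and $u_i$ to $1$ and the remaining bits to $0$. All letter variables are then legal, so (2) gives $z(g)=0$. Moreover $s_i(g)=1$ for every $i$. Hence, by (3),
\begin{equation}\label{eq-quiet}
\text{under each }\xi_{\bar v}\text{ we have }e(y)=0\text{, and }y\text{ shows no unfinished table.}
\end{equation}

We claim that for each gate $q$ of sort $\so T_j$ below $y$ there is a function $\lambda_q:V^j\to\Gamma$ such that, for all $\bar v$ and $\pi$,
\begin{equation}\label{eq-list}
\hat b_{\pi,\gamma}(q)=1\text{ under }\xi_{\bar v},\qquad\text{where }\gamma=\lambda_q(v_{\pi_1},\dots,v_{\pi_j}).
\end{equation}
We induct on $j$, starting with $\lambda_\delta=\delta$ for $\delta\in\so T_0$. Let $j>0$ and fix $v\in V$. We define $\lambda_q(\cdot,v)$ and check \eqref{eq-list} for those $\bar v,\pi$ with $v_{\pi_j}=v$. Under such an assignment $\xi_{\bar v}$, the only leaf below $y$ with $\bar s_{\pi_j}=0$ is $v$, and all bits $u_i$ of leaves below $y$ are $1$.

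If $v$ is not the letter argument of any gate in the spine of $q$, put $\lambda_q(\cdot,v)=\emptyset$. Then $u_{\pi_j}(q)=1$, which gives \eqref{eq-list}. Otherwise the spine contains a gate $\mathrm{app}_j(q_1,v,q_2)$ such that $v$ is not a letter argument in the spine of $q_1$. Put $\lambda_q(\cdot,v)=\lambda_{q_2}$. Then $u_{\pi_j}(q_1)=1$ and $s_{\pi_j}(v)=1$, and by induction $\hat b_{\pi,\gamma}(q_2)=1$. So $b_{\pi,\gamma}=1$ at this gate, and this bit propagates up the spine to $q$. This proves the claim. In particular, a gate $q$ of sort $\so T_k$ shows $\lambda_q[\bar v]$ under $\xi_{\bar v}$.

Every gate of sort $\so C$ is a join of one or more leaves and step gates. Starting at $y$, repeat the following. If some step gate $\mathrm{step}(y^-,q)$ occurs in the join, choose one, record $q$ and move to $y^-$. Stop when the join consists of leaves only. Reading this backwards, we get gates $y_0,\dots,y_N=y$ and $q_1,\dots,q_N$ such that $\mathrm{step}(y_{t-1},q_t)$ occurs in the join $y_t$. The chosen step gates are distinct, so $N\leq n$.

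Let $\lambda_0$ be the empty table, and put $\lambda_t=\lambda_{q_t}$ for $t>0$. Under $\xi_{\bar v}$ the gate $y_0$ has $c=1$, so it shows $\lambda_0[\bar v]$. For $t>0$, both $q_t$ and $y_t$ show $\lambda_t[\bar v]$. A bad pair $(\lambda_{t-1}[\bar v],\lambda_t[\bar v])$ would therefore give $e(y_t)=1$, and hence $e(y)=1$. By \eqref{eq-quiet} and Lemma \ref{lm-local}, the tables $\lambda_0,\dots,\lambda_N$ describe a run on $V$. Proposition \ref{prp-clock}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
It remains to solve $\po t(\bar x)=a$ for a sorted circuit. We consider four cases.

\medskip\noindent
\textsc{Case 1.} The sort of $a$ is $\so G$, $\so T_j$ or $\so C$.

For each bit that equals $1$ in $a$, choose a monomial from the corresponding normal form of Lemma \ref{lm-dnf}. Set the input bits occurring in these monomials to $1$ and all others to $0$, and evaluate $\po t$. There are polynomially many choices. If a solution exists, choose monomials that are true in it. The resulting assignment lies below the solution, so by monotonicity it is a solution as well.

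\medskip\noindent
\textsc{Case 2.} $a\in\so F$.

By monotonicity it suffices to try the assignments with all input bits $0$ and with all input bits $1$.

\medskip\noindent
\textsc{Case 3.} $a=0\in\so O$.

Here $\po t$ is a disjunction of leaves and gates $\mathrm{out}(g,y,f)$. Set all input bits $z$ to $1$ and all other input bits to $0$. If $g$ is a variable or has a variable below it, then $z(g)=1$ and the gate has value $0$. Otherwise $g$ is constant. The gate is then a monotone function of input bits other than $z$, so it takes its least possible value. Thus if any assignment is a solution, this one is.

\medskip\noindent
\textsc{Case 4.} $a=1\in\so O$.

Again $\po t$ is a disjunction, and its leaves are trivial to handle. So it suffices to decide, for each gate $\mathrm{out}(g,y,f)$ separately, whether it can take the value $1$.

For each monomial of $\mathrm{alarm}(g,y)$, test whether $z(g)=0$ under the least assignment making the monomial true. As $z(g)$ is monotone, this decides condition (3) of Lemma \ref{lm-extract}. If (3) fails, the answer is yes. Conditions (1) and (2) are decided by the greatest and the least assignment respectively. If (3) holds and one of them fails, the answer is no.

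Suppose that all three conditions hold. Then the gate can be $1$ iff some assignment gives $z(g)=0$ and $c(y)=f=1$. The gate $f$ is a conjunction of leaves and clauses. Give all variables outside $V$ the value with all bits $1$. For $v\in V$, read $\tru(v)$ as the literal $v$ and $\fal(v)$ as $\neg v$. This turns $f$ into a 3-CNF formula $\varphi$ over $V$.

If $z(g)=0$ and $f=1$, then the variables in $V$ are legal, so their bits $\tru$ satisfy $\varphi$. Conversely, let $\varphi$ be satisfiable. Give the variables in $V$ the bits $s_i=z=0$ and $\bar s_i=1$, and set exactly one of $\tru,\fal$ according to a satisfying assignment. Set all bits of the variables of sort $\so G$ to $0$, and all remaining input bits to $1$. Then $z(g)=0$ by (2), $c(y)=1$ by (1), and $f=1$.

It remains to decide whether $\varphi$ is satisfiable. If $|V|<k$, we do this directly. Otherwise Lemma \ref{lm-extract} shows that $\varphi$ is satisfiable iff $(\varphi,n)\in\sat_M$, and we ask the oracle.
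\end{proof}

\section{Intermediate problems and undecidability}

We now choose the machine $M$. In this section $\np$-hardness refers to Cook reductions.

\begin{lm}\label{lm-range}
Let $M$ be a counter machine.
\begin{enumerate}
\item If $M$ halts, then $\sat_M\in\ptime$.
\item If $M$ runs forever and ticks finitely often, then $\sat_M$ is $\np$-complete under many-one reductions.
\item If $M$ runs forever and ticks infinitely often, then $\sat_M$ is not $\np$-hard, unless $\ptime=\np$.
\end{enumerate}
\end{lm}

\begin{proof}
In (1), all positive instances have boundedly many variables. In (2), the function $h_M$ is bounded, so polynomial padding reduces 3-\textsc{Sat} to $\sat_M$.

For (3), suppose that 3-\textsc{Sat} reduces to $\sat_M$. After repeated clauses are removed, a formula with $m$ variables has size polynomial in $m$. So the reduction takes time at most $m^d$, for a constant $d$ and all $m\geq2$.

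A query $(\psi,n)$ with $m'$ variables can be answered negatively at once unless $(m')^{h_M(m')}\leq n\leq m^d$. The function $h_M$ is nondecreasing and unbounded. So for large $m$ this inequality forces $m'\leq\sqrt m$. We answer such queries recursively, and we use exhaustive search when $m$ is below a fixed threshold. The running time satisfies $T(m)\leq m^{d'}\,T(\lfloor\sqrt m\rfloor)$ for a constant $d'$. Hence $T(m)=O(m^{2d'})$, and $\ptime=\np$.
\end{proof}

\begin{lm}\label{lm-diag}
Let $B$ be a decidable problem that is not $\np$-hard. There is a counter machine $M$ that runs forever and ticks infinitely often, such that $\sat_M$ is not Cook reducible to $B$. Given any machine $M'$ that runs forever and ticks infinitely often, we may also require $h_M\leq h_{M'}$.
\end{lm}

\begin{proof}
Fix an effective list of all polynomial time oracle machines. The machine $M$ works in stages $r=1,2,\dots$. In stage $r$ it searches for a 3-CNF formula $\varphi$, with $m\geq2$ variables, such that the $r$-th oracle machine with oracle $B$ and input $(\varphi,m^r)$ answers incorrectly whether $\varphi$ is satisfiable. The search succeeds, since otherwise $B$ would be $\np$-hard.

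Next $M$ idles for more than $m$ steps. If $M'$ is given, $M$ also finds the time of the $r$-th tick of $M'$ and idles for longer than that. Then $M$ ticks once and begins the next stage.

The $r$-th tick occurs after time $m\geq\ell(m)$, so $h_M(m)<r$. Therefore $(\varphi,m^r)\in\sat_M$ iff $\varphi$ is satisfiable, and the $r$-th oracle machine does not decide $\sat_M$. The additional waiting ensures that $h_M\leq h_{M'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ladner}]
As $\ptime\neq\np$, the empty problem is not $\np$-hard. Apply Lemma \ref{lm-diag} to it to get $M_1$, so that $\sat_{M_1}\notin\ptime$. Given $M_i$, the problem $\sat_{M_i}$ is decidable, and it is not $\np$-hard by Lemma \ref{lm-range}(3). Apply Lemma \ref{lm-diag} with $B=\sat_{M_i}$ and $M'=M_i$ to get $M_{i+1}$.

Since $h_{M_{i+1}}\leq h_{M_i}$, an instance padded sufficiently for $M_i$ is padded sufficiently for $M_{i+1}$. So $\sat_{M_i}$ reduces to $\sat_{M_{i+1}}$, while by construction there is no reduction in the other direction. By Theorem \ref{thm-main}, the algebras $\m A_i=\m A_{M_i}$ have all the required properties.
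\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-undec}]
Let $M$ have no ticking states. By Theorem \ref{thm-main} and Lemma \ref{lm-range}, the problem $\csat(\m A_M)$ is in $\ptime$ if $M$ halts, and it is $\np$-complete if $M$ does not. An algorithm separating these two cases would solve the halting problem.

The $\np$-completeness of $\csat(\m A)$ says that some polynomial time machine is a correct reduction from 3-\textsc{Sat} on all inputs. This is a $\Sigma^0_2$ statement. For hardness, take a program enumerating a set. Let $M$ simulate it forever and tick once for each new element. By Theorem \ref{thm-main} and Lemma \ref{lm-range}, the problem $\csat(\m A_M)$ is $\np$-complete iff the set is finite. Finiteness of recursively enumerable sets is $\Sigma^0_2$-complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} L.~Barto and M.~Kozik, Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem, \emph{Log. Methods Comput. Sci.} 8(1) (2012).

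\bibitem{bulatov} A.~Bulatov, A dichotomy theorem for nonuniform CSPs, \emph{FOCS 2017}, 319--330.

\bibitem{bjk} A.~Bulatov, P.~Jeavons and A.~Krokhin, Classifying the complexity of constraints using finite algebras, \emph{SIAM J. Comput.} 34 (2005), 720--742.

\bibitem{df} R.~Downey and L.~Fortnow, Uniformly hard languages, \emph{Theoret. Comput. Sci.} 298 (2003), 303--315.

\bibitem{fv} T.~Feder and M.~Vardi, The computational structure of monotone monadic SNP and constraint satisfaction, \emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{hm} D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, AMS, 1988.

\bibitem{ikk20} P.~Idziak, P.~Kawa\l{}ek and J.~Krzaczkowski, Intermediate problems in modular circuits satisfiability, \emph{LICS 2020}; arXiv:2002.08626.

\bibitem{ikk25} P.~Idziak, P.~Kawa\l{}ek and J.~Krzaczkowski, Nonuniform deterministic finite automata over finite algebraic structures, arXiv:2501.12260.

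\bibitem{ik} P.~Idziak and J.~Krzaczkowski, Satisfiability in multi-valued circuits, arXiv:1710.08163; \emph{SIAM J. Comput.} 51 (2022), 337--378.

\bibitem{ktt} O.~Kl\'{\i}ma, P.~Tesson and D.~Th\'erien, Dichotomies in the complexity of solving systems of equations over finite semigroups, \emph{Theory Comput. Syst.} 40 (2007), 263--297.

\bibitem{kompatscher} M.~Kompatscher, CSAT and CEQV for nilpotent Maltsev algebras of Fitting length $>2$, arXiv:2105.00689.

\bibitem{aftereth} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi, After ETH: foundations of subexponential parameterized algorithms, arXiv:2612.03668.

\bibitem{ladner} R.~Ladner, On the structure of polynomial time reducibility, \emph{J. ACM} 22 (1975), 155--171.

\bibitem{lz} B.~Larose and L.~Z\'adori, Taylor terms, constraint satisfaction and the complexity of polynomial equations over finite algebras, \emph{Internat. J. Algebra Comput.} 16 (2006), 563--581.

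\bibitem{mckenzie} R.~McKenzie, The residual bound of a finite algebra is not computable, \emph{Internat. J. Algebra Comput.} 6 (1996), 29--48.

\bibitem{minsky} M.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{pr} S.~Poljak and V.~R\"odl, On the arc-chromatic number of a digraph, \emph{J. Combin. Theory Ser. B} 31 (1981), 190--198.

\bibitem{tomar} T.~S.~Tomar, Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth, arXiv:2612.00720.

\bibitem{zhuk} D.~Zhuk, A proof of the CSP dichotomy conjecture, \emph{J. ACM} 67(5) (2020), Article 30.

\end{thebibliography}

\end{document}
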